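\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\OCA}{\mathsf{OCA}}
\newcommand{\PID}{\mathsf{PID}}
\newcommand{\PFA}{\mathsf{PFA}}
\newcommand{\MA}{\mathsf{MA}_{\aleph_1}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\rs}{{\restriction}}
\DeclareMathOperator{\Fin}{Fin}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\otp}{otp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
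\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Rigidity of Higson coronas of arbitrary metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that under $\mathsf{OCA}$ every homeomorphism between the Higson coronas of two metric spaces is induced by a coarse equivalence, as soon as one of the spaces has density less than $\beth_\omega$. Neither space needs to be proper or separable. If the P-ideal dichotomy also holds, and so in particular under $\mathsf{PFA}$, the same is true for all metric spaces. The bound $\beth_\omega$ is optimal: consistently with $\mathsf{OCA}$ and $\mathsf{MA}_{\aleph_1}$, the corona of an ultrametric space of size $\beth_\omega$ has autohomeomorphisms which are induced by no map.
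\end{abstract}

\maketitle

\section{Introduction}

The Higson corona is a compact space which records how a metric space looks at infinity. It comes from index theory on open manifolds, and it is usually considered for proper spaces (\cite{Roe}). Its definition, however, involves no local compactness, and coronas of general metric spaces have been studied by Protasov (\cite{Prot05,Prot11}) and by Banakh, Chervak and Zdomskyy (\cite{BCZ}). Many central objects of coarse geometry are not proper. Infinite dimensional Banach spaces, curve graphs and trees of infinite valence are examples.

\begin{definition}
Let $(X,d)$ be a metric space. A bounded function $f\colon X\to\mathbb C$ is \emph{slowly oscillating} if for all $\varepsilon,R>0$ we have $|f(x)-f(x')|<\varepsilon$ for all $x,x'$ outside some bounded set with $d(x,x')\leq R$. These functions form a $\mathrm C^*$-algebra $C_h(X)$. Let $C_0(X)$ be the ideal of those which tend to $0$ at infinity. The \emph{Higson corona} $\nu X$ is the spectrum of $C_h(X)/C_0(X)$.
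\end{definition}

No continuity is required. For proper spaces this gives the usual corona (see \cite[\S1]{BCZ}). A coarse equivalence $\psi\colon X\to Y$ induces a homeomorphism $\nu\psi\colon\nu X\to\nu Y$, dual to $g\mapsto g\circ\psi$. We are concerned with the converse.

\begin{question}\label{Q.main}
Are metric spaces with homeomorphic Higson coronas coarsely equivalent? Is every homeomorphism between Higson coronas induced by a coarse equivalence?
\end{question}

Under $\CH$ both answers are negative. Protasov proved that in this case all unbounded separable spaces of asymptotic dimension zero have corona $\beta\N\setminus\N$ (\cite{Prot11}), and the work of Brian and Farah gives counterexamples of asymptotic dimension one (\cite{BF}). Some of Protasov's spaces are told apart by their coronas if $\mathfrak u<\mathfrak d$ (\cite{BCZ}). The closest earlier result is due to Vignati \cite{V}: under $\OCA$ and $\MA$, both answers are positive for \emph{uniformly locally finite} spaces. We remove the geometric hypothesis, and with it Martin's Axiom.

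A \emph{net} in $X$ is a subset $D$ with $\sup_{x\in X}d(x,D)<\infty$. Recall that $\beth_0=\aleph_0$, $\beth_{k+1}=2^{\beth_k}$ and $\beth_\omega=\sup_k\beth_k$.

\begin{theorem}\label{thm:main}
Assume $\OCA$. Let $X$ and $Y$ be metric spaces, one of which has a net of cardinality less than $\beth_\omega$. Then every homeomorphism $\nu X\to\nu Y$ is induced by a coarse equivalence, which is unique up to closeness. In particular, $\nu X$ and $\nu Y$ are homeomorphic if and only if $X$ and $Y$ are coarsely equivalent.
\end{theorem}

So under $\OCA$ every separable metric space, and every metric space of size at most $2^{\aleph_0}$, is determined by its corona among all metric spaces. The restriction on the size disappears if we add the P-ideal dichotomy $\PID$.

\begin{theorem}\label{thm:all}
Assume $\OCA$ and $\PID$; for example, assume $\PFA$. Then every homeomorphism between the Higson coronas of two metric spaces is induced by a coarse equivalence. In particular, the Higson corona is a complete coarse invariant for the class of all metric spaces.
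\end{theorem}

Our third result shows that the threshold in Theorem~\ref{thm:main} is the right one.

\begin{theorem}\label{thm:sharp}
Let $\kappa=\beth_\omega$, and suppose that $\square_\kappa$ holds and $2^\kappa=\kappa^+$. Then there is an ultrametric space $X$ of cardinality $\kappa$ such that some autohomeomorphism of $\nu X$ is induced by no map $X\to X$.
\end{theorem}

By Jensen's covering theorem, the hypotheses of Theorem~\ref{thm:sharp} hold unless $0^\sharp$ exists (see \cite{Jech}). In particular they hold after forcing $\OCA$ and $\MA$ over $L$. Hence these axioms do not prove the first assertion of Theorem~\ref{thm:main} at $\beth_\omega$, and the first assertion of Theorem~\ref{thm:all} cannot be obtained without large cardinals. We stress that Theorem~\ref{thm:sharp} concerns the second half of Question~\ref{Q.main}. We do not know whether the first half needs more than $\OCA$ for spaces of size at least $\beth_\omega$.

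The proof in \cite{V} goes through a structure theorem for maps between coronas, the coarse weak Extension Principle, and through lifting theorems for reduced products of separable spaces. In our setting that principle is false in $\ZFC$ (Example~\ref{ex:wep}), and the relevant spaces are not separable. Moreover, once annuli are not compact it is no longer clear that a homeomorphism sends annuli to anything like annuli. We prove that it does, by using the homeomorphism in both directions. We then show that it is induced by a map on sparse sequences of points, and climb the cardinals $\beth_k$ by passing back and forth between the two spaces.

Several ideas are borrowed. The study of functions supported on sparse sequences, graded by their oscillation, and the use of tent functions to locate points come from \cite{V}. The colouring in \S\ref{S.unif} adapts those of Moore \cite{Moore} and of De Bondt, Farah and Vignati \cite{DFV}, and the maximality argument following it comes from \cite{DFV} (see also \cite{Biba,DV}). The step from $\lambda$ to $2^\lambda$ has precedents in the work of Larson and McKenney \cite{LM} and of Shelah and Stepr\=ans \cite{SS} on $\cP(\kappa)/\Fin$. For those algebras $\PFA$ gives rigidity for all $\kappa$ (\cite{Ve}), while $\OCA$ and $\MA$ suffice below the first inaccessible cardinal (\cite{Ve,LM,SS}) but not in general (\cite{PZ}). Our use of $\PID$ follows Todor\v cevi\'c's refutation of square principles in \cite{TodPID}. Exchanging indiscernible points, as in \S\ref{S.sharp}, is a device also found in \cite{KeSh}.

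The paper is organised as follows. In \S\ref{S.triv} we introduce trivial sets. In \S\ref{S.unif} we prove a uniformisation theorem with arbitrary metric targets, and in \S\ref{S.index} we match the annuli of the two spaces. Theorems~\ref{thm:main} and \ref{thm:all} are proved in \S\ref{S.global}, and Theorem~\ref{thm:sharp} in \S\ref{S.sharp}.

\subsection{Set theoretic preliminaries}
Todor\v cevi\'c's Open Colouring Axiom $\OCA$ (\cite{Tod}) says that if $\cX$ is separable and metrisable and $[\cX]^2=K_0\sqcup K_1$ with $K_0$ open, then either $\cX$ has an uncountable $K_0$-homogeneous subset, or $\cX$ is a countable union of $K_1$-homogeneous sets. It can be forced, together with $\MA$, over any model of $\ZFC$. It implies $\mathfrak b>\aleph_1$: any $\aleph_1$ elements of $\N^\N$ are eventually dominated by a single one. Equivalently, any $\aleph_1$ sequences tending to infinity are eventually above a single sequence tending to infinity.

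An ideal $\cI$ of countable subsets of a set $\cS$, containing the finite sets, is a \emph{P-ideal} if any countably many of its members are almost contained in a single member. $\PID$ says that for every such ideal either there is an uncountable subset of $\cS$ all of whose countable subsets are in $\cI$, or $\cS$ is a countable union of sets which have no infinite subset in $\cI$. Both $\OCA$ and $\PID$ follow from $\PFA$ (\cite{Tod,TodPID}).

We use two known lifting theorems. In them, homomorphisms into $\cP(\N)/\Fin$ are identified with arbitrary liftings.

\begin{theorem}[{\cite[Theorem 1]{DFV}}]\label{thm:DFV}
Assume $\OCA$. If $\Lambda$ is an endomorphism of $\cP(\N)/\Fin$, there are $B\subseteq\N$ and $t\colon B\to\N$ such that $\Lambda(S)\cap B=^*t^{-1}[S]$ for all $S\subseteq\N$, and the ideal $\{S\mid\Lambda(S)\subseteq^*B\}$ is nonmeager.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3.1]{DH}}]\label{thm:DH}
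Assume $\OCA$. Let $\Lambda\colon\cP(2^{<\N})\to\cP(\N)/\Fin$ be a homomorphism and let $\cA$ be a set of $\aleph_1$ branches of $2^{<\N}$. For all but countably many $b\in\cA$ there are $B\subseteq\N$ and $H\colon B\to b$ such that $\Lambda(T)=^*H^{-1}[T]$ for all $T\subseteq b$.
\end{theorem}

In \cite{DH} this is stated for embeddings. The general case follows by taking the direct sum of $\Lambda$ and any embedding of $\cP(2^{<\N})$ into $\cP(\N)/\Fin$.

\section{Trivial sets and trivial homeomorphisms}\label{S.triv}

A map $\psi$ between metric spaces is a \emph{coarse embedding} if, for all sequences $(x_k)$ and $(x'_k)$, the distances $d(x_k,x'_k)$ are bounded exactly when the distances $d(\psi(x_k),\psi(x'_k))$ are. It is a \emph{coarse equivalence} if moreover its range is a net. Two maps are \emph{close} if they are at bounded distance from each other.

A corona is empty exactly when the space is bounded, so we assume that our spaces are unbounded. Each has a base point, and $|x|$ is the distance from $x$ to it. A sequence of sets \emph{tends to infinity} if every bounded set meets only finitely many of them. We write $A=^*B$ if $A\triangle B$ is bounded. Balls $B(x,r)$ are open, and the \emph{tent} of radius $r$ at $x$ is the function
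\[
e_{x,r}(x')=\max\{0,1-d(x,x')/r\}.
\]

For $A\subseteq X$, let $A^\nu$ be the intersection of $\nu X$ with the closure of $A$ in the spectrum of $C_h(X)$. Its points are the limits of the ultrafilters on $A$ which contain no bounded set. Thus $(A\cup B)^\nu=A^\nu\cup B^\nu$, the set $A^\nu$ is empty if and only if $A$ is bounded, and $f\in C_h(X)$ vanishes on $A^\nu$ if and only if $f$ tends to $0$ at infinity on $A$. Sets $A$ and $B$ are \emph{asymptotically disjoint} if $d(x,A)+d(x,B)\to\infty$ as $|x|\to\infty$. The following facts are standard.

\begin{lemma}\label{lem:basic}
Let $X$ be a metric space and $A,B\subseteq X$.
\begin{enumerate}
\item\label{b1} $A^\nu\cap B^\nu=\emptyset$ if and only if $A$ and $B$ are asymptotically disjoint.
\item\label{b2} If $K,L\subseteq\nu X$ are closed and disjoint, there is $W\subseteq X$ with $W^\nu\cap L=\emptyset$ and $(X\setminus W)^\nu\cap K=\emptyset$. In particular $K\subseteq W^\nu$.
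\item\label{b3} If closed sets $K_n\subseteq\nu X$, $n\in\N$, are disjoint from $A^\nu$, then so is the closure of their union.
\item\label{b4} If $(x_k)$ and $(x'_k)$ tend to infinity, then $f(x_k)-f(x'_k)\to0$ for all $f\in C_h(X)$ if and only if $\sup_kd(x_k,x'_k)<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{b1}: If $A$ and $B$ are nonempty and asymptotically disjoint, the function $d(x,A)/(1+d(x,A)+d(x,B))$ is slowly oscillating, and it is $0$ on $A^\nu$ and $1$ on $B^\nu$. If they are not asymptotically disjoint, they contain two sequences which tend to infinity at bounded distance from each other. These have the same limit along any free ultrafilter.

\eqref{b2}: Take a real $f\in C_h(X)$ which is $1$ on $K$ and $0$ on $L$, and let $W=\{f>1/2\}$.

\eqref{b3}: By \eqref{b1} and \eqref{b2} there are sets $B_n$, asymptotically disjoint from $A$, with $K_n\subseteq B_n^\nu$. After removing a bounded set from $B_n$ we have $d(B_n,A)\geq n$. Then $\bigcup_nB_n$ is asymptotically disjoint from $A$.

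\eqref{b4}: If the distances are unbounded, pass to a subsequence such that $d(x_k,x'_j)\geq\max\{k,j\}$ for all $k,j$, and apply \eqref{b1}. The other implication is immediate.
\end{proof}

\begin{definition}
A sequence $(X_n)$ of pairwise disjoint bounded subsets of $X$, possibly empty, is \emph{sparse} if it tends to infinity and $d(X_n,\bigcup_{m\neq n}X_m)\to\infty$. We write $X_S=\bigcup_{n\in S}X_n$, and likewise for other indexed families of sets. A sequence of points $(x_k)$ is \emph{rapid} if $|x_0|\geq4$ and $|x_{k+1}|\geq4|x_k|$ for all $k$.
\end{definition}

If $(X_n)$ is sparse, then $X_S^\nu$ and $X_{\N\setminus S}^\nu$ partition $X_\N^\nu$ for every $S\subseteq\N$. If $(x_k)$ is rapid, then the balls $B(x_k,2k)$ form a sparse sequence, and tents show that every bounded function on $\{x_k\mid k\in\N\}$ extends to an element of $C_h(X)$.

\smallskip
\emph{Until the end of \S\ref{S.global} we fix metric spaces $X$ and $Y$ and a homeomorphism $\eta\colon\nu X\to\nu Y$, and we use $\eta$ to identify the two coronas.} For $f\in C_h(X)$ we choose $\hat f\in C_h(Y)$ which defines the same function on the corona. We take $\hat f$ with values in $[0,1]$ whenever $f$ has values in $[0,1]$. The roles of $X$ and $Y$ are symmetric, and everything below applies with the two spaces exchanged.

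\begin{definition}\label{def:trivial}
Let $D\subseteq X$. A map $\psi\colon D\to Y$ \emph{induces $\eta$ on $D$} if
\begin{enumerate}
\item[(a)] a set $B\subseteq D$ is bounded if and only if $\psi[B]$ is bounded, and
\item[(b)] for every $f\in C_h(X)$, the function $\hat f\circ\psi-f$ tends to $0$ at infinity on $D$.
\end{enumerate}
The set $D$ is \emph{trivial} if such a map exists. Sequences $(x_k)$ in $X$ and $(y_k)$ in $Y$ \emph{match} if both tend to infinity and $\hat f(y_k)-f(x_k)\to0$ for all $f\in C_h(X)$.
\end{definition}

If $(x_k)$ and $(y_k)$ match, then $\{x_k\mid k\in K\}^\nu=\{y_k\mid k\in K\}^\nu$ for all $K\subseteq\N$, as the same functions vanish on the two sets. Bounded sets are trivial, and trivial sets are closed under subsets and finite unions. A set with a trivial net is trivial. A map induces $\eta$ on $D$ if it does so on every countable subset of $D$, or if it is close to a map which induces $\eta$ on $D$.

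\begin{lemma}\label{lem:coarse}
Suppose that $\psi$ induces $\eta$ on $D$. Then $\psi$ is a coarse embedding, and it is close to every other map which induces $\eta$ on $D$. If $D=X$, then $\psi$ is a coarse equivalence and $\eta=\nu\psi$.
\end{lemma}

\begin{proof}
Suppose that one of the sequences $d(x_k,x'_k)$ and $d(\psi(x_k),\psi(x'_k))$ is bounded and the other tends to infinity. By (a), both $(x_k)$ and $(x'_k)$ tend to infinity. By (b), $f(x_k)-f(x'_k)\to0$ for all $f\in C_h(X)$ if and only if $g(\psi(x_k))-g(\psi(x'_k))\to0$ for all $g\in C_h(Y)$. This contradicts Lemma~\ref{lem:basic}\eqref{b4}. Similarly, if $\psi'$ also induces $\eta$ and $d(\psi(x_k),\psi'(x_k))\to\infty$, then $(x_k)$ tends to infinity by (a), and (b) contradicts Lemma~\ref{lem:basic}\eqref{b4}.

If $D=X$, then $\psi[X]^\nu$ is the whole corona. So no unbounded subset of $Y$ is asymptotically disjoint from $\psi[X]$, which means that $\psi[X]$ is a net. Finally, (b) says that $\eta=\nu\psi$.
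\end{proof}

Given nonempty sets $Z_n$, their \emph{stack} is the disjoint union $Z=\bigsqcup_nZ_n$ with the ultrametric $d(z,z')=2^{\max\{m,n\}}$ for distinct $z\in Z_m$ and $z'\in Z_n$. Here $C_h(Z)=\ell_\infty(Z)$, and $\nu Z$ is the Stone space of $\cP(Z)$ modulo the bounded sets.

The coarse weak Extension Principle of \cite{V} asserts that a continuous map between coronas is induced by a proper coarse map on a clopen set whose complement has nowhere dense image. It does not extend to general metric spaces.

\begin{example}\label{ex:wep}
Let $\N^*=\beta\N\setminus\N$, the corona of the stack of singletons, and let $Z=\N\times\N^*$ be the stack of copies of $\N^*$. The map $S\mapsto\{(n,p)\mid S\in p\}$ embeds $\cP(\N)/\Fin$ into the algebra of clopen subsets of $\nu Z$, so its dual is a surjection $\nu Z\to\N^*$. Every unbounded $A\subseteq Z$ contains a sequence $B=\{(n_k,p_k)\mid k\in\N\}$ tending to infinity. The image of $B^\nu$ lies in the closure of $\{p_k\mid k\in\N\}$, which is nowhere dense in $\N^*$. A proper map would instead send $B^\nu$ onto a nonempty open set. So this surjection is not induced by a proper map on any nonempty clopen set.
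\end{example}

\section{Uniformising coherent families}\label{S.unif}

\begin{definition}
A \emph{graded set} is a set $I$ with two functions $\col,\rk\colon I\to\N$, called \emph{column} and \emph{rank}, such that $\rk\leq\col$. A \emph{selector} is an infinite set $\sigma\subseteq I$ on which $\col$ is injective and $\rk$ is finite-to-one.

Let $Z$ be a metric space. A family of maps $s_\sigma\colon\sigma\to Z$, one for each selector, is \emph{coherent} if $\lim_{i\in\tau}d(s_\sigma(i),s_\tau(i))=0$ for all selectors $\tau\subseteq\sigma$. A \emph{uniformisation} of it is a map $s\colon I\to Z$ such that $\lim_{i\in\sigma}d(s(i),s_\sigma(i))=0$ for every selector $\sigma$.
\end{definition}

Infinite subsets of selectors are selectors, so $d(s_\sigma(i),s_\tau(i))\to0$ along $\sigma\cap\tau$ whenever this set is infinite. Every set on which the rank is unbounded contains a selector. Given countably many selectors, there is a selector which has infinite intersection with each of them.

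The next theorem is a relative of the metric lifting theorem of \cite{DV}. For us it is essential that the target need not be separable.

\begin{theorem}\label{thm:unif}
Assume $\OCA$. Every coherent family on a countable graded set, with values in any metric space, has a uniformisation.
\end{theorem}

\begin{proof}
Let $\cS$ be the set of selectors, which we may assume to be nonempty. We first treat the case where $Z$ is the real Banach space $\ell_\infty$. Fix $\varepsilon>0$ and let
\[
\Diff(\sigma,\tau)=\{i\in\sigma\cap\tau\mid\norm{s_\sigma(i)-s_\tau(i)}>\varepsilon\}.
\]
Identify $\sigma$ with the point $(\chi_\sigma,s_\sigma)$ of the product space $(2\times\mathbb R^\N)^I$, where $s_\sigma$ is extended by $0$. This makes $\cS$ separable and metrisable. For each $i$, the set of pairs $(\sigma,\tau)$ with $i\in\Diff(\sigma,\tau)$ is open.

\begin{claim}\label{cl:pieces}
$\cS$ is a countable union of sets $\cS'$, for each of which there is $k$ such that $\Diff(\sigma,\tau)$ has fewer than $2^{k+1}$ elements of rank at least $k$ for all $\sigma,\tau\in\cS'$.
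\end{claim}

\begin{proof}
Let $\cF_k$ be the countable discrete set of all $F\subseteq I$ of size $2^{k+1}$ on which $\col$ is injective and $\rk\geq k$. Let $P=\prod_k(2\times\cF_k)$, and write its points as $(a,\bar F)$ with $a\in2^\N$ and $\bar F=(F_k)$. Put a pair of points $(\sigma,a,\bar F)$ and $(\tau,b,\bar G)$ of $\cS\times P$ in $K_0$ if $a\neq b$ and
\[
F_k=G_k\subseteq\Diff(\sigma,\tau),\quad\text{where $k$ is least with $a(k)\neq b(k)$}.
\]
This colouring is open.

Suppose that $H$ is uncountable and $K_0$-homogeneous. Call $t\in2^{<\N}$ splitting if both of its immediate successors are extended by second coordinates of members of $H$. If $t$ is splitting and has length $k$, then all $(\sigma,a,\bar F)\in H$ with $t\subset a$ have the same $F_k$; call it $F_t$. There are fewer than $2^{k+1}$ nodes of length at most $k$. So, going through the splitting nodes in order of length, we can pick $i_t\in F_t$ in pairwise distinct columns. The $i_t$ form a selector $\rho$. For each $(\sigma,a,\bar F)\in H$ there is $N$ such that $\norm{s_\sigma(i)-s_\rho(i)}\leq\varepsilon/2$ for all $i\in\sigma\cap\rho$ of rank at least $N$. Take distinct $(\sigma,a,\bar F)$ and $(\tau,b,\bar G)$ in $H$ with the same $N$ and with $a\rs N=b\rs N$. If $t$ is the longest common initial segment of $a$ and $b$, then $\rk(i_t)\geq N$ and $i_t\in\Diff(\sigma,\tau)$, a contradiction.

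By $\OCA$, the space $\cS\times P$ is covered by $K_1$-homogeneous sets $H_m$, $m\in\N$. By the Baire category theorem, for each $\sigma$ there are $m$, $k$ and $p\in\prod_{j<k}(2\times\cF_j)$ such that the section of $H_m$ at $\sigma$ is dense in the set of extensions of $p$. Partition $\cS$ according to $(m,k,p)$. Suppose that $\sigma$ and $\tau$ are in the same piece and that some $F\in\cF_k$ is contained in $\Diff(\sigma,\tau)$. Then $H_m$ has a point over $\sigma$ extending $p^\frown(0,F)$ and a point over $\tau$ extending $p^\frown(1,F)$. These form a pair in $K_0$, which is impossible.
\end{proof}

Call $\cA\subseteq\cS$ \emph{small} if there are countably many selectors such that each member of $\cA$ has finite intersection with one of them. The small sets form a $\sigma$-ideal which does not contain $\cS$. Fix a set $\cS'$ from Claim~\ref{cl:pieces} which is not small, and its $k$. Consider the triples $(\cA,\cB,F)$ where $\cA,\cB\subseteq\cS'$ are not small, $F$ consists of elements of rank at least $k$, and $F\subseteq\Diff(\sigma,\tau)$ for all $\sigma\in\cA$ and $\tau\in\cB$. Since $|F|<2^{k+1}$, we can choose one with $|F|$ maximal. By second countability, after removing small sets we may assume that no nonempty relatively open subset of $\cA$ or of $\cB$ is small. Then
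\begin{equation}\label{eq:diff}
\Diff(\sigma,\tau)\subseteq F\cup\{i\mid\rk(i)<k\}\qquad\text{for all }\sigma\in\cA,\ \tau\in\cB,
\end{equation}
since any further element could be added to $F$ by passing to neighbourhoods of $\sigma$ and $\tau$.

For $i\in\bigcup\cB$ let $s(i)=s_\tau(i)$ for some $\tau\in\cB$ containing $i$. Define $s$ arbitrarily elsewhere. As $\cB$ is not small, no selector is disjoint from $\bigcup\cB$, so the rank is bounded off $\bigcup\cB$. By \eqref{eq:diff}, each $\sigma\in\cA$ satisfies $\norm{s(i)-s_\sigma(i)}\leq\varepsilon$ for almost all $i\in\sigma$. Every infinite subset of a selector $\rho$ has infinite intersection with some $\sigma\in\cA$. Coherence therefore gives
\[
\limsup_{i\in\rho}\norm{s(i)-s_\rho(i)}\leq\varepsilon\qquad\text{for all }\rho\in\cS.
\]

Let $s^m$ be such a map for $\varepsilon=2^{-m}$. The set of $i$ with $\norm{s^m(i)-s^{m+1}(i)}>2^{-m+1}$ contains no selector, so the rank is less than some $N_m$ on it. Take $(N_m)$ strictly increasing and let $s(i)=s^m(i)$ for $N_m\leq\rk(i)<N_{m+1}$. Then $\norm{s(i)-s^l(i)}\leq2^{-l+2}$ whenever $\rk(i)\geq N_l$, so $s$ is a uniformisation. This settles the case $Z=\ell_\infty$. Now let $Z$ be arbitrary.

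\begin{claim}
There is a countable $Z_0\subseteq Z$ with $\lim_{i\in\sigma}d(s_\sigma(i),Z_0)=0$ for all $\sigma\in\cS$.
\end{claim}

\begin{proof}
Suppose not. Using coherence to pass to infinite subsets, we recursively find selectors $\sigma_\alpha$, $\alpha<\omega_1$, such that the range $R_\alpha$ of $s_{\sigma_\alpha}$ is at positive distance from $\bigcup_{\beta<\alpha}R_\beta$. Keeping uncountably many of them, we may assume that $d(R_\alpha,R_\beta)\geq\varepsilon$ for a fixed $\varepsilon>0$ and all $\alpha\neq\beta$. Choose distinct sets $a_\alpha\subseteq\N$, and define a $1$-Lipschitz map $G\colon Z\to\ell_\infty$ by
\[
G(z)_j=\min\Big\{\varepsilon,\ d\Big(z,\bigcup\{R_\alpha\mid j\notin a_\alpha\}\Big)\Big\}.
\]
On $R_\alpha$ it has the constant value $\varepsilon\chi_{a_\alpha}$. The coherent family $(G\circ s_\sigma)$ has a uniformisation. The closure of its countable range contains the uncountable $\varepsilon$-separated set $\{\varepsilon\chi_{a_\alpha}\mid\alpha<\omega_1\}$, which is absurd.
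\end{proof}

Enumerate $Z_0=\{z_j\mid j\in\N\}$ and let $G(z)=(d(z,z_j)-d(z_0,z_j))_j$. This map $Z\to\ell_\infty$ is $1$-Lipschitz, and it is isometric on $Z_0$. Let $s'$ uniformise $(G\circ s_\sigma)$, and choose $s(i)\in Z_0$ with
\[
\norm{G(s(i))-s'(i)}\leq d(s'(i),G[Z_0])+2^{-\rk(i)}.
\]
Given $\sigma$, take $w_i\in Z_0$ with $d(w_i,s_\sigma(i))\to0$ along $\sigma$. Then $\norm{G(w_i)-s'(i)}\to0$, and hence $\norm{G(s(i))-s'(i)}\to0$. It follows that $d(s(i),w_i)\to0$, so $s$ is a uniformisation.
\end{proof}

\section{Matching the annuli}\label{S.index}

Throughout this section we assume $\OCA$. No bound on the size of $X$ or $Y$ is needed.

\begin{theorem}\label{thm:index}
Let $(X_n)$ be a sparse sequence in $X$, and let $V\subseteq Y$ satisfy $V^\nu\subseteq X_\N^\nu$. Then $V$ can be partitioned into a sequence $(Y_n)$ of bounded sets which tends to infinity and satisfies $Y_S^\nu\subseteq X_S^\nu$ for all $S\subseteq\N$.
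\end{theorem}

Fix $(X_n)$ and $V$. By Lemma~\ref{lem:basic}\eqref{b2}, for each $S\subseteq\N$ there is $\theta(S)\subseteq V$ with
\[
\theta(S)^\nu\subseteq X_S^\nu\quad\text{and}\quad(V\setminus\theta(S))^\nu\subseteq X^\nu_{\N\setminus S}.
\]
This set is unique modulo bounded sets. So $\theta$ is a homomorphism from $\cP(\N)/\Fin$ to $\cP(V)$ modulo the bounded sets.

\begin{definition}
An \emph{index map} on $A\subseteq V$ is a map $t\colon A\to\N$ with $t^{-1}[S]=^*\theta(S)\cap A$ for all $S\subseteq\N$. Equivalently, $t^{-1}[S]^\nu\subseteq X_S^\nu$ for all $S$. It is \emph{tame} if it is bounded on bounded sets.
\end{definition}

An index map has bounded fibres, so the theorem asks for a tame index map on $V$. Index maps can be restricted, and those on finitely many disjoint sets can be combined.

\begin{lemma}\label{lem:index}
Let $A\subseteq V$.
\begin{enumerate}
\item\label{i1} A map $t\colon A\to\N$ is an index map if every unbounded subset of $A$ has an unbounded subset on which $t$ is an index map.
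\item\label{i2} Two index maps on $A$ agree outside a bounded set.
\item\label{i3} Every index map on $A$ agrees with a tame one outside a bounded set.
\end{enumerate}
\end{lemma}

\begin{proof}
For \eqref{i1}, apply the hypothesis to $t^{-1}[S]\triangle(\theta(S)\cap A)$. If $t$ and $t'$ violate \eqref{i2}, then, as their fibres are bounded, there is a sequence $(v_k)$ tending to infinity such that $t(v_k)\neq t'(v_j)$ for all $k,j$. For $S=\{t(v_k)\mid k\in\N\}$ we get $t^{-1}[S]\neq^*t'^{-1}[S]$, a contradiction.

Suppose that $t$ violates \eqref{i3}. Then there is a sequence of bounded sets $A_k\subseteq A$, tending to infinity, such that each $L_k=t[A_k]$ is infinite. Shrinking these sets, we may assume that the $L_k$ are pairwise disjoint. Let $B=\bigcup_kA_k$. Since $B\cap t^{-1}[L_k]=A_k$ is bounded, $B^\nu$ is disjoint from each $X_{L_k}^\nu$. Apply Lemma~\ref{lem:basic}\eqref{b3} in $Y$ and then Lemma~\ref{lem:basic}\eqref{b2} in $X$. We get $W\subseteq X$ such that $(X\setminus W)^\nu\cap B^\nu=\emptyset$ and each $W\cap X_{L_k}$ is bounded. Pick $n_k\in L_k$ with $X_{n_k}\cap W=\emptyset$, and let $S=\{n_k\mid k\in\N\}$. Then $X_S^\nu\cap B^\nu=\emptyset$. But $B\cap t^{-1}[S]$ meets every $A_k$, so $(B\cap t^{-1}[S])^\nu$ is a nonempty subset of $X_S^\nu\cap B^\nu$.
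\end{proof}

The next lemma is what fails for the map of Example~\ref{ex:wep}. Its proof transfers a function from $Y$ to $X$ and uses it to cut each $X_n$ into finitely many pieces.

\begin{lemma}\label{lem:somewhere}
Every unbounded $A\subseteq V$ has an unbounded subset with an index map.
\end{lemma}

\begin{proof}
We start with an observation. Suppose that $B\subseteq V$ and that $u\in C_h(X)$ vanishes on $B^\nu$. Then there is a sequence $\delta(n)\to0$ such that
\begin{equation}\label{eq:speed}
B^\nu\subseteq\Big(\bigcup_n\{x\in X_n\mid|u(x)|\leq\delta(n)\}\Big)^\nu.
\end{equation}
Indeed, apply Lemma~\ref{lem:basic}\eqref{b3} in $Y$ to the closed sets $\{|u|\geq1/j\}$ of the corona, and then Lemma~\ref{lem:basic}\eqref{b2} in $X$. This gives $W\subseteq X$ such that $u$ tends to $0$ on $W$ and $(X\setminus W)^\nu\cap B^\nu=\emptyset$. As $B^\nu\subseteq X_\N^\nu$, we have $B^\nu\subseteq(W\cap X_\N)^\nu$. Let $\delta(n)$ be the supremum of $|u|$ on $W\cap X_n$, or $0$ if this set is empty.

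We may assume that $A$ is a rapid sequence. Identify $2^\N$ with the ternary Cantor set $C$, and for $s\in2^{<\N}$ let $C_s$ be the set of extensions of $s$. If $s\neq s'$ have length $m$, then $d(C_s,C_{s'})\geq3^{-m}$. Choose a real $g\in C_h(Y)$ which maps $A$ onto a dense subset of $C$, and a real $f\in C_h(X)$ which agrees with $g$ on the corona. Fix $E\subseteq C$ of size $\aleph_1$. For $z\in E$ pick an infinite $A_z\subseteq A$ along which $g$ converges to $z$. Let $\delta_z$ be given by \eqref{eq:speed} for $A_z$ and $f-z$, and let $\delta$ be given by \eqref{eq:speed} for $A$ and $d(f(\cdot),C)$.

Since $\mathfrak b>\aleph_1$ and $f$ is slowly oscillating, there is $m\colon\N\to\N$ tending to infinity so slowly that:
\begin{itemize}
\item $m(0)=0$ and $m(n)\leq m(n+1)\leq m(n)+1$ for all $n$;
\item $\delta$ and each $\delta_z$ are eventually smaller than $3^{-m(n)}/4$;
\item for almost all $n$, if $x,x'\in X_n$ and $d(x,x')\leq m(n)$ then $|f(x)-f(x')|\leq3^{-m(n)}/2$.
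\end{itemize}
Let $Q=\{(n,s)\mid n\in\N,\ s\in2^{m(n)}\}$, and for $(n,s)\in Q$ let
\[
W_{n,s}=\{x\in X_n\mid d(f(x),C_s)<3^{-m(n)}/4\}.
\]
These sets are pairwise disjoint, and for almost all $n$ we have $d(W_{n,s},W_{n,s'})\geq m(n)$ whenever $s\neq s'$. So $(W_q)_{q\in Q}$ is sparse. By the choice of $m$ we have $A^\nu\subseteq W_Q^\nu$, and
\[
A_z^\nu\subseteq W_{b_z}^\nu,\quad\text{where }b_z=\{(n,z\rs m(n))\mid n\in\N\}.
\]
Just as we defined $\theta$, we obtain a homomorphism $\Lambda\colon\cP(Q)\to\cP(A)/\Fin$ with $\Lambda(T)^\nu\subseteq W_T^\nu$ for all $T\subseteq Q$. It satisfies $A_z\subseteq^*\Lambda(b_z)$.

In its natural order, $Q$ is a tree in which every node has at most two immediate successors, and the $b_z$ are distinct branches. View $Q$ as a subtree of $2^{<\N}$ and apply Theorem~\ref{thm:DH} to $T\mapsto\Lambda(T\cap Q)$. We get $z\in E$, a set $B\subseteq A$ and $H\colon B\to b_z$ with $\Lambda(T)=^*H^{-1}[T]$ for all $T\subseteq b_z$. The set $B$ almost contains $A_z$, so it is unbounded. Since $W_{n,s}\subseteq X_n$, the first coordinate of $H$ is an index map on $B$.
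\end{proof}

\begin{lemma}\label{lem:countable}
Every countable $A\subseteq V$ has an index map.
\end{lemma}

\begin{proof}
Suppose first that $A$ is infinite and its bounded subsets are finite. Apply Theorem~\ref{thm:DFV} to $S\mapsto\theta(S)\cap A$. This gives $B\subseteq A$ with an index map such that $\cI=\{S\mid\theta(S)\cap A\subseteq^*B\}$ is nonmeager. If $A\setminus B$ were infinite, Lemma~\ref{lem:somewhere} would give an index map $t$ on an infinite subset of it. Every member of $\cI$ would then have finite intersection with the infinite range of $t$, making $\cI$ meager. So $A\setminus B$ is finite, and $A$ has an index map.

In general, grade $A$ by $\col(v)=\rk(v)=\lfloor|v|\rfloor$. By the first case every selector has an index map. By Lemma~\ref{lem:index}\eqref{i2} these maps form a coherent family with values in $\N$. Theorem~\ref{thm:unif} gives a uniformisation, which is an index map by Lemma~\ref{lem:index}\eqref{i1}.
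\end{proof}

Call $R\subseteq\N^2$ \emph{narrow} if all its horizontal and vertical sections are finite. If $t$ is a tame index map on $A$, then
\[
R(t)=\{(\lfloor|v|\rfloor,t(v))\mid v\in A\}
\]
is narrow. By Lemma~\ref{lem:index}\eqref{i2} it depends only on $A$, up to a finite set, and we denote it by $R(A)$. In particular $R(A)$ is defined for all countable $A\subseteq V$. Call $A\subseteq V$ \emph{controlled} if there is a narrow $R$ such that $R(B)\subseteq^*R$ for all countable $B\subseteq A$.

\begin{lemma}\label{lem:controlled}
Every controlled set has an index map.
\end{lemma}

\begin{proof}
Let $R$ witness that $A$ is controlled. Partition $\N$ into consecutive finite intervals $J_k$ such that, whenever $(n,m)$ and $(n',m)$ are in $R$, the numbers $n$ and $n'$ lie in the same or in adjacent intervals. Split $A$ in two according to the parity of the $k$ with $\lfloor|v|\rfloor\in J_k$, and treat the two parts separately. We may thus assume the following. The set $A$ is partitioned into bounded sets $A_k$ tending to infinity, and there are pairwise disjoint finite sets $L_k\subseteq\N$ such that an index map on any countable $B\subseteq A$ sends $B\cap A_k$ into $L_k$ for almost all $k$.

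Grade $I=\bigcup_kL_k$ by $\col=\rk=k$ on $L_k$. For a selector $\sigma$ and $i\in\sigma\cap L_k$, let $s_\sigma(i)=\theta(\sigma)\cap A_k$. We regard this as a point of $\cP(A)$ with the discrete metric. Suppose that $i_k\in\sigma\cap L_k$ and $v_k\in A_k$ for $k$ in an infinite set $K$, and let $t'$ be an index map on $\{v_k\mid k\in K\}$. For almost all $k\in K$ we have
\begin{equation}\label{eq:detect}
v_k\in s_\sigma(i_k)\iff t'(v_k)\in\sigma\iff t'(v_k)=i_k.
\end{equation}
The last condition does not mention $\sigma$. So if $\tau\subseteq\sigma$ and $s_\sigma(i)\neq s_\tau(i)$ for infinitely many $i\in\tau$, we get a contradiction by choosing the $v_k$ in the symmetric differences. Hence the family is coherent. Let $s$ be a uniformisation.

For $v\in A_k$, let $t(v)$ be the least $i\in L_k$ with $v\in s(i)$, or $0$ if there is none. Take any $K$, $(v_k)$ and $t'$ as above. By \eqref{eq:detect}, for every choice of $i_k\in L_k$ the equivalence $v_k\in s(i_k)\Leftrightarrow t'(v_k)=i_k$ holds for almost all $k\in K$. So for almost all $k\in K$ it holds for all elements of $L_k$ at once, and then $t(v_k)=t'(v_k)$. By Lemma~\ref{lem:index}\eqref{i1}, $t$ is an index map.
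\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
A set is narrow exactly when it is contained in $\{(n,m)\mid m\leq\vartheta(n),\ n\leq\vartheta(m)\}$ for some $\vartheta\in\N^\N$. Since $\mathfrak b>\aleph_1$, any $\aleph_1$ narrow sets are almost contained in a single one. A set of size $\aleph_1$ is an increasing union of $\aleph_1$ countable sets. So every subset of $V$ of size at most $\aleph_1$ is controlled, and therefore has a tame index map.

Suppose that $V$ is not controlled. Then we can recursively build an increasing sequence of countable sets $A_\alpha\subseteq V$, $\alpha<\omega_1$, with $R(A_{\alpha+1})\not\subseteq^*R(A_\alpha)$ for all $\alpha$. Let $t$ be a tame index map on their union. The sets $R(t\rs A_\alpha)$ form a strictly increasing $\omega_1$-chain of subsets of $\N^2$, which is impossible.

Thus $V$ is controlled. By Lemmas~\ref{lem:controlled} and \ref{lem:index}\eqref{i3} it has a tame index map $t$, and we let $Y_n=t^{-1}[\{n\}]$.
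\end{proof}

\section{From local triviality to triviality}\label{S.global}

We continue to assume $\OCA$. A \emph{frame} in $X$ consists of a sparse sequence $(X_n)_{n\geq1}$ and sets $D_n$ such that $B(x,2n)\subseteq X_n$ for all $x\in D_n$. Given a frame, let
\[
U_n=\bigcup_{x\in D_n}B(x,n)\quad\text{and}\quad U=\bigcup_nU_n.
\]
Then $U$ is asymptotically disjoint from $X\setminus X_\N$. By Lemma~\ref{lem:basic} there is $V\subseteq Y$ with $V^\nu\subseteq X_\N^\nu$ and $(Y\setminus V)^\nu\cap U^\nu=\emptyset$. Fix a partition $(Y_n)$ of $V$ as in Theorem~\ref{thm:index}. Since $Y\setminus Y_S=(Y\setminus V)\cup Y_{\N\setminus S}$, we have
\begin{equation}\label{eq:frame}
Y_S^\nu\subseteq X_S^\nu\quad\text{and}\quad U_S^\nu\cap(Y\setminus Y_S)^\nu=\emptyset\qquad\text{for all }S.
\end{equation}

\begin{definition}
A \emph{bump} is a triple $i=(g_i,n,r)$ where $1\leq r\leq n$ are integers and $g_i\colon X\to[0,1]$ is $1/r$-Lipschitz and vanishes outside $U_n$. We grade the bumps by $\col(i)=n$ and $\rk(i)=r$.
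\end{definition}

For a selector $\sigma$ of bumps let $g_\sigma=\sum_{i\in\sigma}g_i$. For each $r$, this function agrees outside a bounded set with a supremum of $1/r$-Lipschitz functions, so it is slowly oscillating. For $i\in\sigma$ define
\[
s_\sigma(i)=\chi_{Y_{\col(i)}}\,\hat g_\sigma\in\ell_\infty(Y).
\]
If $\tau\subseteq\sigma$, then $g_\sigma-g_\tau$ vanishes on $X_{\col[\tau]}$. By \eqref{eq:frame}, $\hat g_\sigma-\hat g_\tau$ tends to $0$ on $Y_{\col[\tau]}$. As $(Y_n)$ tends to infinity, the family $(s_\sigma)$ is coherent. A \emph{lifting} of a set $I$ of bumps is a uniformisation $i\mapsto u_i$, with real values, of this family on $I$. By Theorem~\ref{thm:unif}, every countable set of bumps has a lifting.

\begin{lemma}\label{lem:match}
Suppose that $(x_k)$ and $(y_k)$ match and that $(n_k)$ is strictly increasing.
\begin{enumerate}
\item\label{m1} If $x_k\in U_{n_k}$ for all $k$, then $y_k\in Y_{n_k}$ for almost all $k$.
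\item\label{m2} If $y_k\in Y_{n_k}$ for all $k$, and $i_k$ is an element of a selector $\sigma$ with $\col(i_k)=n_k$, then $s_\sigma(i_k)(y_k)-g_{i_k}(x_k)\to0$. Hence $u_{i_k}(y_k)-g_{i_k}(x_k)\to0$ for every lifting $u$ of a set containing $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{m1}: Otherwise there is an infinite $K$ such that $y_k\notin Y_{n_k}$ for all $k\in K$. The $Y_n$ are bounded and tend to infinity, so we can thin out $K$ until no $y_k$, $k\in K$, lies in $Y_S$, where $S=\{n_k\mid k\in K\}$. Then $\{x_k\mid k\in K\}^\nu=\{y_k\mid k\in K\}^\nu$ is a nonempty subset of $U_S^\nu\cap(Y\setminus Y_S)^\nu$, contradicting \eqref{eq:frame}.

\eqref{m2}: By \eqref{m1}, applied to a subsequence, only finitely many $x_k$ lie in some $U_m$ with $m\neq n_k$. So $g_\sigma(x_k)=g_{i_k}(x_k)$ for almost all $k$. Also $s_\sigma(i_k)(y_k)=\hat g_\sigma(y_k)$, and $\hat g_\sigma(y_k)-g_\sigma(x_k)\to0$.
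\end{proof}

\subsection{Rapid sequences}

\begin{prop}\label{prop:rapid}
Every rapid sequence in $X$ matches a sequence in $Y$, and conversely.
\end{prop}

\begin{proof}
By symmetry it is enough to consider a rapid sequence $(x_n)$ in $X$. Use the frame $X_n=B(x_n,2n)$, $D_n=\{x_n\}$. Write $(n,r)$ for the bump $(e_{x_n,r},n,r)$, and let $(u_{n,r})$ be a lifting of this countable set of bumps. We claim that there is $r_0$ such that for all $r\geq r_0$ and $n\geq r$:
\begin{enumerate}
\item[(i)] $u_{n,r}(y)>1/2$ for some $y\in Y_n$;
\item[(ii)] if $y\in Y_n$, $u_{n,r}(y)>1/2$ and $4r\leq r'\leq n$, then $u_{n,r'}(y)>1/2$.
\end{enumerate}

If (i) fails for arbitrarily large $r$, there is a selector $\sigma$ made of counterexamples. Then $\limsup\hat g_\sigma\leq1/2$ at infinity on $Y_{\col[\sigma]}$. By \eqref{eq:frame}, $\hat g_\sigma$ tends to $0$ on the complement of this set. But $g_\sigma$ has norm $1$ on the corona, a contradiction.

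If (ii) fails for arbitrarily large $r$, we get selectors $\sigma=\{(n_k,r_k)\mid k\in\N\}$ and $\sigma'=\{(n_k,r'_k)\mid k\in\N\}$ with $r'_k\geq4r_k$, and points $y_k\in Y_{n_k}$, such that
\[
\liminf_k\hat g_\sigma(y_k)\geq1/2\quad\text{and}\quad\limsup_k\hat g_{\sigma'}(y_k)\leq1/2.
\]
On the other hand $g_\sigma\cdot(3/4-g_{\sigma'})_+=0$, so $\hat g_\sigma\cdot(3/4-\hat g_{\sigma'})_+\in C_0(Y)$. This is again a contradiction, and the claim follows.

For $n\geq r_0$ choose $y_n\in Y_n$ with $u_{n,r_0}(y_n)>1/2$. Let $f\in C_h(X)$, and suppose that $f(x_n)\to a$ along an infinite set $S$. It suffices to show that $\hat f(y_n)\to a$ along $S$. After removing finitely many elements from $S$, choose integers $r_n$ with $4r_0\leq r_n\leq n$, for $n\in S$, which tend to infinity so slowly that the oscillation of $f$ on $B(x_n,r_n)$ tends to $0$. Let $\sigma=\{(n,r_n)\mid n\in S\}$. Then $(f-a)g_\sigma\in C_0(X)$, so $(\hat f-a)\hat g_\sigma\in C_0(Y)$. By (ii), $\liminf_{n\in S}\hat g_\sigma(y_n)\geq1/2$. Hence $\hat f(y_n)\to a$ along $S$.
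\end{proof}

\subsection{Climbing the cardinals}
The next two propositions feed into each other. Liftings in $X$ give trivial subsets of $X$, and trivial subsets of $Y$ give liftings in $X$.

\begin{prop}\label{prop:code}
Let $\lambda$ be an infinite cardinal. Suppose that, for every frame in $X$, every set of at most $\lambda$ bumps has a lifting. Then every $D\subseteq X$ with $|D|\leq2^\lambda$ is trivial.
\end{prop}

\begin{proof}
Trivial sets are closed under finite unions and include the bounded sets. So we may assume that, for some $j\in\{0,1\}$, the set $D$ is the union of the sets
\[
D_n=\{x\in D\mid4^{2n+j}\leq|x|<4^{2n+j+1}\},\qquad n\geq1.
\]
Together with $X_n=\bigcup_{x\in D_n}B(x,2n)$, these form a frame. For $1\leq r\leq n$ let $D_{n,r}$ be a maximal subset of $D_n$ whose points are at distance at least $2r$ from each other. The balls $B(x,r)$, $x\in D_{n,r}$, are pairwise disjoint.

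Choose nonempty sets $E_x\subseteq\lambda$, for $x\in D$, with $E_x\not\subseteq E_{x'}$ whenever $x\neq x'$. For $\xi<\lambda$ let
\[
g_{n,r,\xi}=\sum\{e_{x,r}\mid x\in D_{n,r},\ \xi\in E_x\}.
\]
The triples $(g_{n,r,\xi},n,r)$ form a set of at most $\lambda$ bumps. Let $(u_{n,r,\xi})$ be a lifting. For $x\in D_{n,r}$ put
\[
Y(x,r)=\{y\in Y_n\mid u_{n,r,\xi}(y)>1/2\text{ for all }\xi\in E_x\}.
\]

\begin{claim}
There is $r_0$ such that $Y(x,r)\neq\emptyset$ whenever $r_0\leq r\leq n$ and $x\in D_{n,r}$.
\end{claim}

\begin{proof}
Otherwise there are strictly increasing sequences $(r_k)$ and $(n_k)$, and a rapid sequence of points $x_k\in D_{n_k,r_k}$, with $Y(x_k,r_k)=\emptyset$. By Proposition~\ref{prop:rapid}, $(x_k)$ matches some $(y_k)$. By Lemma~\ref{lem:match}\eqref{m1} we may assume that $y_k\in Y_{n_k}$ for all $k$. So there are $\xi_k\in E_{x_k}$ with $u_{n_k,r_k,\xi_k}(y_k)\leq1/2$. As $g_{n_k,r_k,\xi_k}(x_k)=1$, this contradicts Lemma~\ref{lem:match}\eqref{m2}.
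\end{proof}

For $r\geq r_0$ let $D^r=\bigcup_{n\geq r}D_{n,r}$, and choose $\psi_r(x)\in Y(x,r)$ for each $x\in D^r$. Since $\psi_r$ sends $D_{n,r}$ into $Y_n$, it satisfies condition (a) of Definition~\ref{def:trivial}. Each $D^r$ is a net in $D$ minus a bounded set, so the following claim completes the proof.

\begin{claim}
For some $r\geq r_0$, the map $\psi_r$ induces $\eta$ on $D^r$.
\end{claim}

\begin{proof}
Suppose not. Then for each $r\geq r_0$ there are $f_r\in C_h(X)$ and $\varepsilon_r>0$ such that
\[
B_r=\{x\in D^r\mid|\hat f_r(\psi_r(x))-f_r(x)|\geq\varepsilon_r\}
\]
is unbounded. Let $(r_k)$ list each $r\geq r_0$ infinitely often. Choose a strictly increasing sequence $(n_k)$ and points $x_k\in B_{r_k}\cap D_{n_k}$ such that the points $y_k=\psi_{r_k}(x_k)$ form a rapid sequence. By Proposition~\ref{prop:rapid}, $(y_k)$ matches a sequence $(x'_k)$ in $X$.

Fix $r$. For almost all $k$ with $r_k=r$ we have $|f_r(x'_k)-f_r(x_k)|\geq\varepsilon_r/2$. Since $f_r$ is slowly oscillating, $d(x_k,x'_k)\to\infty$ along these $k$. We may therefore pass to a subsequence such that $r_k\to\infty$ and $d(x_k,x'_k)\geq r_k$ for all $k$.

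The point $x'_k$ lies in at most one ball $B(x,r_k)$ with $x\in D_{n_k,r_k}$, and if it does then $x\neq x_k$. In that case choose $\xi_k\in E_{x_k}\setminus E_x$. Otherwise choose any $\xi_k\in E_{x_k}$. Then $g_{n_k,r_k,\xi_k}(x'_k)=0$, while $u_{n_k,r_k,\xi_k}(y_k)>1/2$ because $y_k\in Y(x_k,r_k)$. This contradicts Lemma~\ref{lem:match}\eqref{m2}.
\end{proof}
Thus $D$ is trivial.
\end{proof}

\begin{prop}\label{prop:lift}
Let $\lambda$ be an infinite cardinal. Suppose that every subset of $Y$ of size at most $\lambda^{\aleph_0}$ is trivial. Then, for every frame in $X$, every set $I$ of at most $\lambda$ bumps has a lifting.
\end{prop}

\begin{proof}
We may assume that $I$ contains a selector. Selectors are countable, so the set
\[
\cL=\{s_\sigma(i)\mid\sigma\subseteq I\text{ is a selector and }i\in\sigma\}
\]
has size at most $\lambda^{\aleph_0}$. Choose $Y'\subseteq Y$ of size at most $\lambda^{\aleph_0}$ such that $\norm{w-w'}=\norm{(w-w')\rs Y'}$ for all $w,w'\in\cL$. Let $\varphi\colon Y'\to X$ induce $\eta^{-1}$ on $Y'$. For $i\in I$ let $v_i\in\ell_\infty(Y')$ be equal to $g_i\circ\varphi$ on $Y'\cap Y_{\col(i)}$ and to $0$ elsewhere.

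Every sequence $(y_k)$ in $Y'$ tending to infinity matches $(\varphi(y_k))$. So Lemma~\ref{lem:match}\eqref{m2} gives
\[
\lim_{i\in\sigma}\norm{s_\sigma(i)\rs Y'-v_i}=0\qquad\text{for every selector }\sigma\subseteq I.
\]
Choose $u_i\in\cL$ such that $\norm{u_i\rs Y'-v_i}$ is within $1/\rk(i)$ of its infimum over $\cL$. Then, for $i\in\sigma$,
\[
\norm{u_i-s_\sigma(i)}=\norm{(u_i-s_\sigma(i))\rs Y'}\leq2\norm{s_\sigma(i)\rs Y'-v_i}+1/\rk(i),
\]
and the right hand side tends to $0$ along $\sigma$.
\end{proof}

\begin{theorem}\label{thm:local}
Assume $\OCA$. For every homeomorphism between the Higson coronas of two metric spaces $X$ and $Y$, all subsets of $X$ and of $Y$ of cardinality less than $\beth_\omega$ are trivial.
\end{theorem}

\begin{proof}
We show by induction on $k\geq1$ that subsets of either space of size at most $\beth_k$ are trivial. Countable sets of bumps have liftings, so Proposition~\ref{prop:code} gives the case $k=1$. Suppose that the statement holds for $k$. Since $\beth_k^{\aleph_0}=\beth_k$, Proposition~\ref{prop:lift} gives liftings for all sets of at most $\beth_k$ bumps, in either space. Proposition~\ref{prop:code} then gives the statement for $k+1$.
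\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By symmetry, suppose that $X$ has a net of size less than $\beth_\omega$. This net is trivial by Theorem~\ref{thm:local}, and hence so is $X$. Apply Lemma~\ref{lem:coarse}.
\end{proof}

\subsection{Spaces of arbitrary size}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $\cS$ be the set of nonempty countable subsets of $X$. By Theorem~\ref{thm:local}, for each $A\in\cS$ there is a map $\psi_A$ inducing $\eta$ on $A$. By Lemma~\ref{lem:coarse}, the number
\[
\delta(A,B)=\sup\{d(\psi_A(x),\psi_B(x))\mid x\in A\cap B\}
\]
is finite; we set it to $0$ if $A\cap B=\emptyset$. Let $\cI$ consist of the countable $\cX\subseteq\cS$ such that, for some $B\in\cS$ containing $\bigcup\cX$,
\[
\{A\in\cX\mid\delta(A,B)\leq k\}\text{ is finite for every }k.
\]
The choice of $B$ does not matter, since $|\delta(A,B)-\delta(A,B')|\leq\delta(B,B')$ for $A\subseteq B\cap B'$. Moreover $\cI$ is a P-ideal. Indeed, given $\cX_j\in\cI$ for $j\in\N$, take one $B$ which works for all of them. Then $\bigcup_j\{A\in\cX_j\mid\delta(A,B)\geq j\}$ belongs to $\cI$ and almost contains each $\cX_j$.

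Suppose that $\cA\subseteq\cS$ has size $\aleph_1$. By Theorem~\ref{thm:local} some map $\psi$ induces $\eta$ on $\bigcup\cA$. Each $\psi_A$, $A\in\cA$, is close to $\psi\rs A$. So there is a countably infinite $\cX\subseteq\cA$ on which the distance between these two maps is uniformly bounded. For $B=\bigcup\cX$ the map $\psi_B$ is close to $\psi\rs B$, so $\delta(\cdot,B)$ is bounded on $\cX$. Thus $\cX\notin\cI$, and the first alternative of $\PID$ fails.

Hence $\cS$ is a countable union of sets with no infinite subset in $\cI$. One of them, say $\cS'$, is cofinal in $(\cS,\subseteq)$. We claim that $\delta$ is bounded on pairs from $\cS'$. Otherwise take $A_k,A'_k\in\cS'$ with $\delta(A_k,A'_k)\to\infty$, and $B\in\cS$ containing all of these sets. Since $\delta(A_k,A'_k)\leq\delta(A_k,B)+\delta(A'_k,B)$, the function $\delta(\cdot,B)$ is unbounded on them. This gives an infinite subset of $\cS'$ which belongs to $\cI$, a contradiction.

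For $x\in X$ let $\psi(x)=\psi_A(x)$ for some $A\in\cS'$ containing $x$. For every $A\in\cS'$ the map $\psi\rs A$ is close to $\psi_A$. As $\cS'$ is cofinal, $\psi$ induces $\eta$ on every countable set, and hence on $X$. Apply Lemma~\ref{lem:coarse}.
\end{proof}

\section{Nontrivial homeomorphisms at $\beth_\omega$}\label{S.sharp}

In this section $\kappa=\beth_\omega$, and $\OCA$ is not assumed. Since $\kappa$ is singular, $\square_\kappa$ is equivalent to the existence of closed unbounded sets $C_\alpha\subseteq\alpha$, for limit $\alpha<\kappa^+$, such that $\otp(C_\alpha)<\kappa$ and $C_\beta=C_\alpha\cap\beta$ for every limit point $\beta<\alpha$ of $C_\alpha$. The following consequence is a form of a principle of Shelah (see \cite{KS}). We include a proof for completeness.

\begin{lemma}\label{lem:square}
Assume $\square_\kappa$. There are sets $w^\alpha_n\subseteq\alpha$, for $\alpha<\kappa^+$ and $n\in\N$, such that
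\begin{enumerate}
\item\label{s1} $|w^\alpha_n|\leq\beth_n$, and every $\beta<\alpha$ belongs to $w^\alpha_n$ for almost all $n$;
\item\label{s2} if $\beta\in w^\alpha_n$, then $w^\beta_n=w^\alpha_n\cap\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use recursion on $\alpha$, and also maintain the following condition:
\begin{enumerate}
\item[(3)] if $\beta<\alpha$ is a limit point of $C_\alpha$ and $\otp(C_\alpha)\leq\beth_n$, then $\beta\in w^\alpha_n$.
\end{enumerate}
Let $w^0_n=\emptyset$ and $w^{\alpha+1}_n=w^\alpha_n\cup\{\alpha\}$.

Suppose that $\alpha$ is a limit and the limit points of $C_\alpha$ are cofinal in $\alpha$. If $\otp(C_\alpha)\leq\beth_n$, then by \eqref{s2} and (3) the sets $w^\beta_n$, for these limit points $\beta$, end-extend one another. Let $w^\alpha_n$ be their union. For the finitely many other $n$ let $w^\alpha_n=\emptyset$. All three conditions are preserved.

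For any other limit $\alpha$, let $\beta_0$ be the largest limit point of $C_\alpha$ below $\alpha$, or $0$ if there is none. Then $\alpha$ has countable cofinality. Choose $\beta_0<\beta_1<\cdots$ cofinal in $\alpha$. Let $k(n)$ be the largest $k\leq n$ such that $\beta_j\in w_n^{\beta_{j+1}}$ for all $j<k$, and put
\[
w^\alpha_n=w_n^{\beta_{k(n)}}\cup\{\beta_{k(n)}\}.
\]
Condition \eqref{s2} is clear. The set $w^\alpha_n$ contains $w_n^{\beta_j}\cup\{\beta_j\}$ for every $j\leq k(n)$. Since $k(n)\to\infty$ this gives \eqref{s1}, and the case $j=0$ gives (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $X$ be the stack of sets $X_n$ with $|X_n|=\beth_{n+2}$, and let $\mathbb B$ be the quotient of $\cP(X)$ by the bounded sets. Enumerate $\cP(X)=\{A_\beta\mid\beta<\kappa^+\}$, and take sets $w^\alpha_n$ as in Lemma~\ref{lem:square}.

By recursion on $\alpha<\kappa^+$, choose two-element sets $p^\alpha_n\subseteq X_n$ such that for every $\beta\in w^\alpha_n$
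\[
p^\alpha_n\cap p^\beta_n=\emptyset,\quad\text{and either }p^\alpha_n\subseteq A_\beta\text{ or }p^\alpha_n\cap A_\beta=\emptyset.
\]
This is possible. The sets $A_\beta$, $\beta\in w^\alpha_n$, cut $X_n$ into at most $\beth_{n+1}$ pieces, so one piece has more than $\beth_n$ points, and at most $\beth_n$ points must be avoided. By Lemma~\ref{lem:square}\eqref{s2}, for fixed $\alpha$ and $n$ the pairs $p^\beta_n$, $\beta\in w^\alpha_n$, are pairwise disjoint.

For $T\subseteq\kappa^+$, let $\pi^\alpha_T$ be the permutation of $X$ which exchanges the two points of $p^\beta_n$ for all $n$ and all $\beta\in T\cap w^\alpha_n$, and fixes everything else. It preserves each $X_n$, and $\pi^\alpha_T\pi^\alpha_{T'}=\pi^\alpha_{T\triangle T'}$.

Let $\beta<\alpha<\alpha'$. For almost all $n$ we have $\beta\in w^\alpha_n$ and $\alpha\in w^{\alpha'}_n$, and so $w^\alpha_n=w^{\alpha'}_n\cap\alpha$. For such $n$, the permutation $\pi^\alpha_T\pi^{\alpha'}_T$ acts on $X_n$ by exchanging the points of the pairs $p^\gamma_n$ with $\gamma\in T\cap w^{\alpha'}_n$ and $\gamma\geq\alpha$. Each of these $\gamma$ satisfies $\beta\in w^\gamma_n$, so these exchanges preserve $A_\beta$. Therefore
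\[
\pi^{\alpha'}_T[A_\beta]=^*\pi^\alpha_T[A_\beta].
\]

We can thus define $\Phi_T\colon\mathbb B\to\mathbb B$ by sending the class of $A$ to the class of $\pi^\alpha_T[A]$, for any sufficiently large $\alpha$. On any finitely many elements $\Phi_T$ agrees with the automorphism given by some $\pi^\alpha_T$, so it is an endomorphism. Likewise $\Phi_T\Phi_{T'}=\Phi_{T\triangle T'}$, and $\Phi_\emptyset$ is the identity. So $T\mapsto\Phi_T$ is a group homomorphism from $(\cP(\kappa^+),\triangle)$ to the automorphism group of $\mathbb B$.

This homomorphism is injective. Indeed, let $\beta\in T$, and let $A$ consist of one point of each $p^\beta_n$. For every $\alpha>\beta$ the set $\pi^\alpha_T[A]$ is almost disjoint from $A$, so $\Phi_T$ is not the identity.

Hence $\nu X$, the Stone space of $\mathbb B$, has at least $2^{\kappa^+}$ autohomeomorphisms. There are only $2^\kappa=\kappa^+$ maps from $X$ to $X$, so some autohomeomorphism is induced by none of them.
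\end{proof}

These homeomorphisms go from a corona to itself, so they leave the following open.

\begin{question}
Does $\OCA$ alone imply that any two metric spaces with homeomorphic Higson coronas are coarsely equivalent? By Theorems~\ref{thm:main} and \ref{thm:all}, a counterexample would require the failure of $\PID$ and two spaces all of whose nets have size at least $\beth_\omega$.
\end{question}

\end{document}
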